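\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\d{\delta}
\def\e{\varepsilon}\def\k{\kappa}\def\l{\lambda}\def\s{\sigma}
\def\om{\omega}\def\Om{\Omega}\def\La{\Lambda}\def\D{\Delta}
\def\sa{\mathcal A}\def\C{\mathbf C}\def\id{\mathrm{id}}\def\ot{\otimes}
\def\ip#1#2{(#1\mid #2)}\def\n#1{\Vert #1\Vert}

\begin{document}

\title{Quantum groups, differential calculi and the growth of the
eigenvalues of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the Laplacian of Kustermans, Murphy and Tuset on forms of
every degree. For the usual exterior algebras of a bicovariant calculus
over any compact quantum group, its eigenvalues on forms are controlled
by those on functions. For every $q$-deformed compact semisimple Lie
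group and every connected calculus of this kind, we obtain an $L^2$ Hodge
decomposition, compactness of the resolvent, a Weyl law and the leading
terms of the eigenvalues. We also show that the Dirac operator of a
connected left-covariant calculus can satisfy Jaffe's commutator
condition only if the quantum group is of Kac type. This settles a
problem left open by those authors.
\end{abstract}

\section{Introduction}

A left-covariant differential calculus over a compact quantum group, in
the sense of S.L.~Woronowicz \cite{W1,W2,W3}, acquires a Dirac operator
$D=d+d^*$ and a Laplacian $\nabla=D^2$ once an inner product is chosen on
its invariant forms. J.~Kustermans, G.J.~Murphy and L.~Tuset \cite{KMT}
proved that $\nabla$ is diagonalisable and that the space of forms has
the algebraic Hodge decomposition
$\Om=\ker\nabla\oplus d\Om\oplus d^*\Om$. The analytic part of the
classical Hodge theorem says more: the decomposition persists for
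square-integrable forms and the Laplacian has compact resolvent. These
assertions depend on the size of the eigenvalues. In \cite{KMT} the
eigenvalues were found for one example, the three-dimensional calculus
over $SU_q(2)$.

Our first purpose is to determine their size for bicovariant calculi in
general, with any of the three usual exterior algebras and any inner
product. We bound all eigenvalues attached to an irreducible
representation, in each degree, from both sides in terms of the largest
one on functions. This needs no assumption on the quantum group.

For a $q$-deformation $G_q$ the bounds are explicit. If the calculus is
connected, the eigenvalues attached to a highest weight $\l\ne0$ are all
of order $q^{-4p(\l)}$, where $p$ is a piecewise linear function. The
analytic Hodge theorem follows, and the number of eigenvalues not
exceeding $t$ on $k$-forms is
\[
c_k(\log t)^{\dim G}+O\bigl((\log t)^{\dim G-1}\bigr)
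\]
with an explicit constant $c_k$. For bi-invariant inner products we also
calculate the leading term of each eigenvalue as $\l$ moves away from the
walls. The analytic Hodge theorem holds as well for the universal
exterior algebra of any left-covariant calculus with a connected
bicovariant quotient. It is false for arbitrary calculi: we give a
connected counterexample over $SU_q(2)$ that satisfies all the hypotheses
used in \cite{KMT} to construct the Hodge operator.

Our second purpose concerns commutators. Put $R=(1+\nabla)^{-1/2}$. For
the three-dimensional calculus, \cite[Theorem~8.5]{KMT} shows that
$R^\b[D,a]R^\d$ is bounded when $\b+\d=1$. The framework of
A.~Jaffe~\cite{J} requires $\b+\d<1$, and whether this can be achieved
was left open. We show that it cannot, for any connected left-covariant
calculus over any compact quantum group that is not of Kac type. For the
connected bicovariant calculi over $G_q$ considered above, boundedness
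holds exactly when $\b+\d\ge1$.

The closest earlier work on higher forms is that of I.~Heckenberger and
A.~Sch\"uler \cite{H,HS}. They treat the $N^2$-dimensional calculi of the
classical series at transcendental $q$, compute the de~Rham cohomology
from invariant forms, and obtain an algebraic Hodge decomposition in
type~A. Their Laplace--Beltrami operator is built from a pairing of two
calculi and differs from $\nabla$. H.~Lee \cite{L} proves discreteness of
the spectrum for Laplacians of Casimir type on $G_q$, on functions only.
Hodge operators and Laplacians for the four-dimensional calculus over
$SU_q(2)$ are studied in \cite{LZ,M}. K.~Schm\"udgen \cite{S} excluded
bounded commutators, the case $\b=\d=0$, for the three- and
four-dimensional calculi over $SU_q(2)$.

Section~2 fixes notation. Section~3 gives a Cartan formula with a bounded
homotopy, from which Section~4 derives the general eigenvalue bounds
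(Theorem~\ref{bounds}). Section~5 treats $G_q$
(Theorems~\ref{weyl}, \ref{large} and~\ref{leading}) and Section~6 treats
commutators (Theorems~\ref{kac} and~\ref{one}). Section~7 contains the
counterexamples. A result on finite-dimensional representations, needed
in Section~6, is proved in an appendix.

\section{Differential calculi}

Let $\sa$ be the Hopf $*$-algebra of a compact quantum group, with
co-unit $\e$, co-inverse $\k$ and Haar integral $h$. We write
$\D(a)=a_{(1)}\ot a_{(2)}$. For a linear functional $\chi$ we put
$\chi*a=a_{(1)}\chi(a_{(2)})$ and $a*\chi=\chi(a_{(1)})a_{(2)}$. Linear
maps on $\sa$ are applied to matrices entrywise.

A {\em calculus} means a left-covariant $*$-differential calculus
$(\Om,d)$ over $\sa$, as in \cite[Section~2]{KMT}. We denote its algebra
of left-invariant forms by $\La=\oplus_k\La_k$, so that $\Om=\sa\ot\La$.
We always assume $0<\dim\La_1<\infty$. Since $\La_1$ generates $\La$,
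each $\La_k$ is finite dimensional, but $\La$ itself need not be. We fix
any inner product on $\La$ for which the $\La_k$ are orthogonal and
$\n1=1$, and put $\ip{a\om}{b\eta}=h(b^*a)\ip\om\eta$. Left and right
multiplication by a fixed element of $\sa$ are bounded on $\sa$. For
right multiplication this holds because the elements of $\sa$ are
analytic for the modular group of $h$. The calculus is {\em connected} if
$da=0$ only for scalar $a\in\sa$.

We recall some facts from \cite[Chapter~14]{KS}. For a basis
$\om_1,\dots,\om_M$ of $\La_1$, orthonormal unless we say otherwise,
there are functionals $\chi_r$ and $f_{rs}$ with
\[
da=\sum_r(\chi_r*a)\om_r,\qquad \om_ra=\sum_s(f_{rs}*a)\om_s .
\]
The matrix $f=(f_{rs})$ is a unital homomorphism on $\sa$, and
\begin{equation}\label{leibniz}
\chi_s(ab)=\e(a)\chi_s(b)+\sum_r\chi_r(a)f_{rs}(b).
\end{equation}
Hence
\begin{equation}\label{theta}
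\Theta=\begin{pmatrix}\e&(\chi_s)\\0&f\end{pmatrix}
\colon\sa\to M_{M+1}(\C)
\end{equation}
is also a unital homomorphism. The map
$w(a)=\k(a_{(1)})da_{(2)}=\sum_r\chi_r(a)\om_r$ takes $\sa$ onto $\La_1$,
and $dw(a)=-w(a_{(1)})w(a_{(2)})$. The {\em tangent space} $T$ is the
span of the $\chi_r$. It is the annihilator of $\ker w$, and we identify
it with the dual of $\La_1$.

If the first-order part is bicovariant, $\La_1$ has the right co-action
$\eta\mapsto\eta_{(0)}\ot\eta_{(1)}$ given by
$w(a)\mapsto w(a_{(2)})\ot\k(a_{(1)})a_{(3)}$. With
$\xi\triangleleft a=\k(a_{(1)})\xi a_{(2)}$, Woronowicz's braiding is
$\s(\xi\ot\eta)=\eta_{(0)}\ot(\xi\triangleleft\eta_{(1)})$. His
antisymmetrisers satisfy $A_1=1$ and
\begin{equation}\label{anti}
A_k=(1\ot A_{k-1})B_k,\qquad
B_k=\sum_{i=1}^k(-1)^{i-1}\s_1\cdots\s_{i-1}.
\end{equation}

We call a calculus {\em standard} if $\La$ is the quotient of the tensor
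algebra of $\La_1$ by one of the following ideals:
\begin{enumerate}
\item the ideal generated by all $w(a_{(1)})\ot w(a_{(2)})$ with
$a\in\ker w$;
\item in the bicovariant case, the ideal generated by $\ker A_2$;
\item in the bicovariant case, $\oplus_k\ker A_k$.
\end{enumerate}
These give the universal exterior algebra, the second antisymmetriser
algebra and Woronowicz's exterior algebra. All three are bicovariant when
the first-order part is \cite{KS,Sc}.

Every finite-dimensional unitary representation $U$ has a positive
invertible matrix $F_U$, which we take to be diagonal with entries $F_i$,
such that the conjugate representation
\begin{equation}\label{conj}
V_{ij}=(F_i/F_j)^{1/2}\,U_{ij}^*
\end{equation}
is unitary. For real $z$ there are characters $F^z$ of $\sa$ with
$F^z(U)=F_U^z$. The quantum group is of {\em Kac type} if $F_U$ is scalar,
and hence equal to $1$, for all irreducible $U$. See \cite{W2,NT}.

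Let $U^\a$ run through the irreducible unitary representations, acting on
spaces $H_\a$ of dimension $N_\a$. Let $\sa_\a$ be the span of the
entries of $U^\a$, and put $\Om_{\a,k}=\sa_\a\ot\La_k$. Then $\Om$ is the
orthogonal sum of the $\Om_{\a,k}$. The elements
$e_{ij}=(F_i\operatorname{Tr}F_{U^\a})^{1/2}U^\a_{ij}$ form an
orthonormal basis of $\sa_\a$. Using it, we identify $\Om_{\a,k}$ with
$\C^{N_\a}\ot(H_\a\ot\La_k)$. Then $a\mapsto\chi*a$ becomes
$1\ot\chi(U^\a)$, and by \cite[Theorem~2.4]{KMT}
\begin{equation}\label{block}
d=1\ot d_\a,\qquad
d_\a=1\ot d|_\La+\sum_r\chi_r(U^\a)\ot M_{\om_r}.
\end{equation}
Here $M_\om$ is left multiplication by $\om$ on $\La$. Consequently
$d^*=1\ot d_\a^*$ and $\nabla=1\ot\nabla_\a$, where
$\nabla_\a=d_\a d_\a^*+d_\a^*d_\a$. We put
\[
\ell(\a)=\max_r\n{\chi_r(U^\a)}.
\]
The largest eigenvalue of $\nabla$ on $\sa_\a$ lies between $\ell(\a)^2$
and $M\ell(\a)^2$.

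Constants below may depend on the calculus, the inner product and the
degree $k$, but not on $\a$. We write $x\asymp y$ if $x/y$ lies between
two positive constants.

\section{The Cartan formula}

Cartan formulas for bicovariant calculi are due to Aschieri and
Castellani \cite{AC} and to Schupp, Watts and Zumino \cite{SWZ}. We need
a version for right-invariant vector fields in which the homotopy is
bounded and the calculus need not be bicovariant.

For a functional $y$, put $y^\natural(a)=\k(a_{(1)})y(a_{(2)})a_{(3)}$.
Let $T_0$ be the space of those $y$ for which $y^\natural$ vanishes on
$\ker w$. Since $\e y^\natural=y$, we have $T_0\subseteq T$. For
$y\in T_0$ define $j_y\colon\La_1\to\sa$ by $j_yw=y^\natural$.

In the bicovariant case $T_0=T$ and
$j_y(\eta)=y(\eta_{(0)})\eta_{(1)}$. More generally, suppose that $T$
contains the tangent space $T'$ of a bicovariant first-order calculus,
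with map $w'$. Then $\ker w\subseteq\ker w'$, so $T'\subseteq T_0$.
Finally, if $g$ is a character of $\sa$, then
$(g^{-1}yg)^\natural=(g\ot\id)\D y^\natural$, where the products are
convolutions. Thus $T_0$ is stable under conjugation by characters.

\begin{thm}\label{cartan}
Let $(\Om,d)$ be standard and let $y\in T_0$. There is an operator $J$ of
degree $-1$ on $\Om$, bounded on each $\Om_k$, such that
\[
(dJ+Jd)(a\om)=(a*y)\,\om\qquad(a\in\sa,\ \om\in\La).
\]
\end{thm}

\begin{proof}
Define a graded derivation from the tensor algebra of $\La_1$ to $\Om$ by
\[
J(\xi_1\ot\dots\ot\xi_k)=\sum_i(-1)^{i-1}
\xi_1\cdots\xi_{i-1}\,j_y(\xi_i)\,\xi_{i+1}\cdots\xi_k .
\]
From $da=a_{(1)}w(a_{(2)})$ and $d\k(a)=-w(a_{(1)})\k(a_{(2)})$ we get
\begin{equation}\label{mc}
dy^\natural(a)=y^\natural(a_{(1)})w(a_{(2)})-w(a_{(1)})y^\natural(a_{(2)})
=J\bigl(w(a_{(1)})\ot w(a_{(2)})\bigr).
\end{equation}
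The left side vanishes for $a\in\ker w$, so $J$ annihilates the first of
the three ideals.

In the bicovariant case, $\D j_y(\eta)=j_y(\eta_{(0)})\ot\eta_{(1)}$.
Since $\xi b=b_{(1)}(\xi\triangleleft b_{(2)})$, this gives
$\xi j_y(\eta)=(j_y\ot\id)\s(\xi\ot\eta)$. Moving $j_y(\xi_i)$ to the
left, we find that $J=(j_y\ot\mathrm{pr})B_k$ in degree $k$, where
$\mathrm{pr}$ is the quotient map onto $\La_{k-1}$. By~(\ref{anti}),
$B_k(\ker A_k)\subseteq\La_1\ot\ker A_{k-1}$. Hence $J$ annihilates the
defining ideal in the second and third cases too.

We thus obtain a graded derivation $J\colon\La\to\Om$. The derivation
$dJ+Jd$ vanishes on $\La_1$ by~(\ref{mc}), and therefore on $\La$. Extend
$J$ by $J(a\om)=aJ\om$. Then
\begin{align*}
Jd(a\om)&=a_{(1)}J\bigl(w(a_{(2)})\om\bigr)+aJd\om
=(a*y)\om-(da)J\om+aJd\om,\\
dJ(a\om)&=(da)J\om+a\,dJ\om .
\end{align*}
Adding these gives the formula. In bases of $\La_k$ and $\La_{k-1}$, the
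operator $J$ is a finite matrix of right multiplications by elements of
$\sa$. It is therefore bounded on $\Om_k$.
\end{proof}

\section{The Hodge decomposition}

Fix a basis of $T_0$, and let $\ell_0(\a)$ be the maximum of
$\n{y(U^\a)}$ over this basis, with $\ell_0=0$ if $T_0=0$. In the
bicovariant case we take $\ell_0=\ell$. The following proof is a
quantitative form of the homotopy argument by which the cohomology of a
compact Lie group is reduced to invariant forms \cite{CE}.

\begin{thm}\label{bounds}
Let $(\Om,d)$ be a standard calculus over a compact quantum group. For
each $k$ there are $c,C>0$ such that, for all $\a$, every eigenvalue $t$
of $\nabla$ on $\Om_{\a,k}$ satisfies
\[
c\,\ell_0(\a)^2\le t\le C(1+\ell(\a))^2 .
\]
The upper bound holds for every calculus.
\end{thm}

\begin{proof}
The upper bound follows from~(\ref{block}). Let $y$ belong to the basis
of $T_0$, and let $J$ be the operator of Theorem~\ref{cartan} for
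$y'=F^{-1/2}yF^{1/2}\in T_0$. We have
\[
e_{ij}*y'=\sum_l(F_i/F_l)^{1/2}y'(U^\a_{il})e_{lj}
=\sum_l y(U^\a_{il})e_{lj}.
\]
Thus $dJ+Jd=Y\ot1$ on $\C^{N_\a}\ot(H_\a\ot\La_k)$, where $Y$ is the
transpose of $y(U^\a)$. Choose unit vectors $u,v$ with
$\ip{Yu}v=\n Y$, and a unit vector $\xi\in H_\a\ot\La_k$ with
$\nabla_\a\xi=t\xi$. Then $\n{d_\a\xi}^2+\n{d_\a^*\xi}^2=t$, and
\begin{align*}
\n{y(U^\a)}&=\ip{J(u\ot\xi)}{v\ot d_\a^*\xi}
+\ip{J(u\ot d_\a\xi)}{v\ot\xi}\\
&\le\bigl(\n{J|_{\Om_k}}^2+\n{J|_{\Om_{k+1}}}^2\bigr)^{1/2}\,t^{1/2}.
\end{align*}
The operator $J$ does not depend on $\a$, so this proves the lower bound.
\end{proof}

Let $L^2\Om_k$ be the completion of $\Om_k$, and let a bar denote the
closure of an operator. Our operators are orthogonal sums of finite
matrices. Hence $\overline\nabla$ is self-adjoint, and $L^2\Om_k$ is the
orthogonal sum of its kernel and the closures of the ranges of
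$\overline d$ and $\overline{d^*}$. These ranges are closed exactly when
the non-zero singular values of the matrices are bounded away from zero.
Therefore the {\em $L^2$ Hodge decomposition}
\begin{equation}\label{hodge}
L^2\Om_k=\ker\overline\nabla\oplus\operatorname{ran}\overline d
\oplus\operatorname{ran}\overline{d^*}
\end{equation}
holds if, and only if, the non-zero eigenvalues of $\nabla$ on $\Om_k$
are bounded away from zero.

\begin{cor}\label{degzero}
Let $(\Om,d)$ be standard and bicovariant.
\begin{enumerate}
\item The space of harmonic forms is
$(\sa\cap\ker d)\ot(\La\cap\ker\nabla)$.
\item If {\rm(\ref{hodge})} holds for $k=0$, it holds for all $k$.
\item If $\overline\nabla$ has compact resolvent on $L^2\Om_0$, it has
compact resolvent on each $L^2\Om_k$.
\end{enumerate}
\end{cor}

\begin{proof}
If $\ell(\a)=0$, then $d\sa_\a=0$ and $\nabla=\id\ot\nabla|_\La$ on
$\Om_{\a,k}$. Otherwise $\nabla\ge c\,\ell(\a)^2>0$ there. This proves~1.
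The hypothesis of~2 implies that the non-zero values of $\ell$ are
bounded away from zero. That of~3 implies that $\ell(\a)$ is below any
given bound for only finitely many $\a$. Both conclusions follow.
\end{proof}

\section{The eigenvalues of $\nabla$ on $G_q$}

{\slshape In this section $G$ is a simply connected compact semisimple
Lie group of dimension $n$, $0<q<1$, and $\sa$ belongs to $G_q$.}

\medskip
We use the conventions of \cite[Chapter~2]{NT}. The irreducible
representations are indexed by the dominant weights $\l$, and $\xi_\l$
denotes a unit highest weight vector in $H_\l$. The simple roots are
$\a_i$, and $\varrho$ is half the sum of the positive roots. We put
$c(\l)=(\l,\l+2\varrho)$.

The $R$-matrix satisfies $\mathcal R^*=\mathcal R_{21}$. If $\eta$ has
weight $\nu$, then $\mathcal R_{21}$ multiplies $\xi_\l\ot\eta$ by
$q^{(\l,\nu)}$. The positive operator
$Q=(\mathcal R_{21}\mathcal R)^{-1}$ acts on the components of highest
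weight $\g$ in $H_\l\ot H_\mu$ as $q^{c(\l)+c(\mu)-c(\g)}$. Hence, on
$H_\l\ot H_\mu$,
\begin{equation}\label{Q}
\n Q=q^{-2(\l,\mu)},\qquad
\ip{Q(\xi_\l\ot\eta)}{\xi_\l\ot\eta}=q^{-2(\l,\nu)}\n\eta^2 .
\end{equation}
Choose an orthonormal basis of weight vectors in $H_\mu$, beginning with
$\xi_\mu$, with matrix units $m_{ij}$. Define functionals $l^\mu_{ij}$ by
$Q=\sum l^\mu_{ij}(U^\l)\ot m_{ij}$. An element $z$ of the centre of $G$
defines a character of $\sa$, which acts on $H_\l$ by a root of unity
$z(\l)$.

We use the classification of Baumann and Schmitt \cite{BS}; see also
\cite{L}. The finite-dimensional bicovariant first-order calculi over
$G_q$ correspond to the finite sets $\Sigma$ of pairs
$(z,\mu)\ne(1,0)$. The tangent space $T(\Sigma)$ has the basis
\begin{equation}\label{basis}
z\,l^\mu_{ij}-\d_{ij}\e,\qquad(z,\mu)\in\Sigma .
\end{equation}
We put
\[
p(\l)=\max\{(\l,\mu):(z,\mu)\in\Sigma\}.
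\]

\begin{lem}\label{length}
Let $T=T(\Sigma)$. Then $\ell(\l)\asymp q^{-2p(\l)}$ on the set where
$\ell(\l)\ne0$. If the calculus is connected, this set consists of all
$\l\ne0$, and $p(\l)\asymp|\l|$ on it.
\end{lem}

\begin{proof}
Up to constants, $\ell(\l)$ is the maximum over $\Sigma$ of the norm of
$z(\l)Q-1$ on $H_\l\ot H_\mu$. By~(\ref{Q}), this maximum differs from
$q^{-2p(\l)}$ by at most~$1$. The values of $p$ are discrete, so the
first assertion holds where $p(\l)>0$. If $p(\l)=0$, no simple factor of
$G$ acts non-trivially on both $H_\l$ and $H_\mu$, and $Q=1$. The maximum
is then $\max|z(\l)-1|$, which takes finitely many values.

Connectedness implies that $\ell(\l)\ne0$ for $\l\ne0$. If $p(\l)=0$,
then $\ell$ vanishes at any multiple of $\l$ in the root lattice, so
$\l=0$. Thus $p$ is positive on the fundamental weights. Inner products
of dominant weights are non-negative, and hence $p(\l)\asymp|\l|$.
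\end{proof}

Let $\mathcal N_k(t)$ be the number of eigenvalues of $\nabla$ on $\Om_k$
not exceeding $t$, counted with multiplicity. In the connected case put
\[
v=\int_{\{x\ \mathrm{dominant}\,:\ p(x)\le1\}}\
\prod_{\b>0}\frac{(x,\b)^2}{(\varrho,\b)^2}\,dx .
\]
The product is over the positive roots, and the weight lattice has
covolume one.

\begin{thm}\label{weyl}
Let $(\Om,d)$ be a standard bicovariant calculus over $G_q$, with any
inner product. Then {\rm(\ref{hodge})} holds in every degree. If the
calculus is connected, then for every $k$:
\begin{enumerate}
\item all eigenvalues $t$ of $\nabla$ on $\Om_{\l,k}$, $\l\ne0$, satisfy
$t\asymp q^{-4p(\l)}$;
\item $\overline\nabla$ has compact resolvent on $L^2\Om_k$, and its
kernel lies in $\La_k$;
\item as $t\to\infty$,
\[
\mathcal N_k(t)=v\dim\La_k\Bigl(\frac{\log t}{4|\log q|}\Bigr)^n
+O\bigl((\log t)^{n-1}\bigr).
\]
\end{enumerate}
\end{thm}

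\begin{proof}
Everything except~3 follows from Theorem~\ref{bounds},
Corollary~\ref{degzero} and Lemma~\ref{length}. Put
$S(x)=\sum_{p(\l)\le x}(\dim H_\l)^2$. By Weyl's dimension formula the
summand is a polynomial of degree $n-\operatorname{rank}G$, whose leading
part is the integrand defining $v$. The sum is over the lattice points of
a dilated polytope, so $S(x)=vx^n+O(x^{n-1})$. Put
$x=\log t/(4|\log q|)$. By~1 there is a constant $C$ such that, for large
$t$,
\[
S(x-C)\dim\La_k\le\mathcal N_k(t)\le S(x+C)\dim\La_k .\qedhere
\]
\end{proof}

Multiplying the inner product on each $\La_j$ by $s^j$ multiplies
$\nabla$ by $s$. Hence, when $\La_k\ne0$, the remainder cannot be
$o((\log t)^{n-1})$ for all inner products. For Woronowicz's $4D_+$
calculus over $SU_q(2)$ the main term is
$\binom4k(\log t)^3/(24|\log q|^3)$.

The next theorem does not assume bicovariance. Sums of tangent spaces are
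tangent spaces, so every first-order calculus over $G_q$ is a quotient of
one to which it applies.

\begin{thm}\label{large}
Let $(\Om,d)$ be a standard calculus over $G_q$ whose tangent space
contains that of a connected bicovariant calculus. Then, for every $k$,
$\overline\nabla$ has compact resolvent on $L^2\Om_k$, its kernel lies in
$\La_k$, and {\rm(\ref{hodge})} holds. If $\La_k\ne0$, then
$\mathcal N_k(t)\asymp(\log t)^n$ for large $t$.
\end{thm}

\begin{proof}
The bicovariant tangent space lies in $T_0$. By Lemma~\ref{length},
$\ell_0(\l)\ge c\,e^{c|\l|}$ for $\l\ne0$ and some $c>0$. Since
$\Theta$ is a homomorphism, $\n{\Theta(U)}$ is submultiplicative for
tensor products. As $U^\l$ occurs in a product of $O(|\l|)$ fundamental
representations, $\ell(\l)\le e^{C|\l|}$. Apply Theorem~\ref{bounds} and
count as before.
\end{proof}

We now calculate the leading terms of the eigenvalues. Put
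$m(\l)=\min_i(\l,\a_i)$. The following lemma is a form of the familiar
asymptotics of intertwining operators for large weights; compare
\cite{EV}.

\begin{lem}\label{asym}
Fix $\mu$, and let $\eta\in H_\mu$ be a unit vector of weight $\nu$.
\begin{enumerate}
\item The distance from $\xi_\l\ot\eta$ to the space of highest weight
vectors of weight $\l+\nu$ in $H_\l\ot H_\mu$ is $O(q^{m(\l)})$.
\item $q^{2(\l,\mu)}l^\mu_{ij}(U^\l)\xi_\l
=\d_{i1}\d_{j1}\xi_\l+O(q^{m(\l)})$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $u=\xi_\l\ot\eta$ as the sum of its isotypic components $u_{\nu'}$,
of highest weight $\l+\nu'$. Here $\nu'$ is a weight of $H_\mu$ and
$\nu'\ge\nu$. The operator $Q$ multiplies $u_{\nu'}$ by
$q^{-2(\l,\nu')+c(\mu)-c(\nu')}$. By~(\ref{Q}),
\[
\n{u_{\nu'}}^2\le Cq^{2(\l,\nu'-\nu)}\le Cq^{2m(\l)}\qquad(\nu'\ne\nu).
\]
The component $u_\nu$ lies in the required space, which proves~1.

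Put $Q'=q^{2(\l,\mu)}Q$, so that $0\le Q'\le1$. If $\nu=\mu$, then
$Q'u=u$. Otherwise
$\n{Q'u}^2\le\ip{Q'u}u=q^{2(\l,\mu-\nu)}\le q^{2m(\l)}$. This proves~2.
\end{proof}

Let $\om^{z,\mu}_{ij}$ be the basis of $\La_1$ dual to~(\ref{basis}). It
need not be orthonormal. Define
\[
\tau_\l=\sum_{(z,\mu)\in\Sigma}z(\l)\,q^{2p(\l)-2(\l,\mu)}\om^{z,\mu}_{11},
\qquad
P_\l=M_{\tau_\l}M_{\tau_\l}^*+M_{\tau_\l}^*M_{\tau_\l}.
\]
Call the inner product {\em bi-invariant} if the right co-action on $\La$
is unitary. Such inner products exist, by averaging. The forms
$\om^{z,\mu}_{11}$ have weight zero, so in this case $P_\l$ preserves the
weight spaces of $\La_k$. If $\Sigma$ has one element, $P_\l$ does not
depend on $\l$.

\begin{thm}\label{leading}
Let $(\Om,d)$ be a connected standard bicovariant calculus over $G_q$,
with a bi-invariant inner product. Choose a basis of $\La_k$ consisting
of eigenvectors of $P_\l$, with eigenvalues $s_j$ and weights $\nu_j$.
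For large $m(\l)$, the $s_j$ lie in a fixed compact subset of
$(0,\infty)$, and the eigenvalues of $\nabla$ on $\Om_{\l,k}$ are
\[
q^{-4p(\l)}\bigl(s_j+O(q^{m(\l)})\bigr),\qquad j=1,\dots,\dim\La_k ,
\]
the $j$th being repeated $\dim H_\l\cdot\dim H_{\l+\nu_j}$ times.
\end{thm}

\begin{proof}
A non-zero dominant weight is a non-negative combination of simple roots
with some coefficient at least $1/2$. Hence $2p(\l)\ge m(\l)$. The
operators $q^{2p(\l)}d_\l$ are uniformly bounded in each degree.
Formula~(\ref{block}) holds for any pair of dual bases, and
$l^\mu_{ij}(U^\l)^*=l^\mu_{ji}(U^\l)$. So Lemma~\ref{asym} gives, for unit
vectors $\eta$ of a fixed degree,
\begin{align*}
q^{2p(\l)}d_\l(\xi_\l\ot\eta)&=\xi_\l\ot M_{\tau_\l}\eta+O(q^{m(\l)}),\\
q^{2p(\l)}d_\l^*(\xi_\l\ot\eta)&=\xi_\l\ot M_{\tau_\l}^*\eta+O(q^{m(\l)}).
\end{align*}
Therefore
$q^{4p(\l)}\nabla_\l(\xi_\l\ot\eta)=\xi_\l\ot P_\l\eta+O(q^{m(\l)})$.

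Let $W_\nu$ be the weight space of weight $\nu$ in $\La_k$. Let $Z_\nu$
be the space of highest weight vectors of weight $\l+\nu$ in
$H_\l\ot\La_k$. Then $\dim Z_\nu\le\dim W_\nu$, by the usual bound on
tensor product multiplicities. Project $\xi_\l\ot W_\nu$ into $Z_\nu$ and
take the polar decomposition. By Lemma~\ref{asym}, for large $m(\l)$ this
gives a unitary $I\colon W_\nu\to Z_\nu$ with
$I\eta=\xi_\l\ot\eta+O(q^{m(\l)})$.

By bicovariance, $d_\l$ intertwines the unitary representations
$H_\l\ot\La_j$. Hence $\nabla_\l$ is an intertwiner and preserves
$Z_\nu$. We have shown that
$q^{4p(\l)}I^*\nabla_\l I=P_\l+O(q^{m(\l)})$ on $W_\nu$. By the minimax
principle the eigenvalues differ by $O(q^{m(\l)})$. Each eigenvector in
$Z_\nu$ generates a copy of $H_{\l+\nu}$, and $\nabla$ consists of
$\dim H_\l$ copies of $\nabla_\l$. The bounds on the $s_j$ now follow
from Theorem~\ref{weyl}.
\end{proof}

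\section{Commutators with the Dirac operator}

{\slshape In this section the compact quantum group is again arbitrary.
We write $R=(1+\nabla)^{-1/2}$, and $L_a$ denotes left multiplication by
$a\in\sa$.}

\begin{thm}\label{kac}
Let $(\Om,d)$ be any calculus, with any inner product. Suppose that for
each $a\in\sa$ there are $\b,\d\ge0$ with $\b+\d<1$ such that
$R^\b[D,L_a]R^\d$ is bounded on $\Om_0$. Then $\chi(U^\a)$ commutes with
$F_{U^\a}$, for all $\chi\in T$ and all $\a$. If the calculus is
connected, the quantum group is of Kac type.
\end{thm}

\begin{proof}
Fix $\a$ and choose $x_r\in\sa$ with $w(x_r)=\om_r$. Choose a
finite-dimensional unitary representation $U$ that is equivalent to its
conjugate, contains $U^\a$ and the trivial representation, and has all
the $x_r$ in the span of its entries. Let $\sa^n$ be the span of the
entries of $U^{\ot n}$, and put
\[
\ell_n=\max_r\n{\chi_r(U^{\ot n})},\qquad
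\varphi_n=\max_{r,s}\n{f_{rs}(U^{\ot n})}.
\]
The sequence $\varphi_n$ is non-decreasing and at least $1$.
By~(\ref{leibniz}), $\ell_{n+1}\le\ell_n+C\varphi_n$, so
$\ell_{n+1}\le Cn\varphi_n$ for $n\ge1$. By the upper bound in
Theorem~\ref{bounds}, $R^{-1}$ has norm at most $Cn\varphi_n$ on
$\sa^{n+1}\ot(\La_0\oplus\La_1)$.

Let $a$ run through a basis of $\sa^1$, and let $\vartheta<1$ be the
largest of the corresponding sums $\b+\d$. For $b\in\sa^n$, the form
$(da)b=[D,L_a]b$ lies in $\sa^{n+1}\ot\La_1$. Hence
\[
\n{(da)b}=\n{R^{-\b}\bigl(R^\b[D,L_a]R^\d\bigr)R^{-\d}b}
\le C(n\varphi_n)^\vartheta\n b .
\]
Now $\om_rb=\k(x_{r(1)})(dx_{r(2)})b$ and
$\D(x_r)\in\sa^1\ot\sa^1$. Since left multiplications are bounded,
\[
\n{f_{rs}*b}\le\n{\om_rb}\le C(n\varphi_n)^\vartheta\n b .
\]
The norm of $b\mapsto f_{rs}*b$ on $\sa^n$ is $\n{f_{rs}(U^{\ot n})}$.
Thus $\varphi_n\le C(n\varphi_n)^\vartheta$, and so
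$\varphi_n=O(n^{\vartheta/(1-\vartheta)})$.

It follows that $\n{\Theta(U^{\ot n})}$ grows at most polynomially, where
$\Theta$ is the homomorphism~(\ref{theta}). By Theorem~\ref{subexp},
$\Theta(U^\a)$ commutes with $F\ot1$, where $F=F_{U^\a}$. This gives the
first assertion.

Consider the matrix $X=U^\a F(U^\a)^{-1}$ over $\sa$. We have
$\Theta(X)=F\ot1$, so each $\chi_r$ annihilates the entries of $X$. Since
$\D(X_{ij})=\sum_{k,l}U^\a_{ik}(U^\a_{jl})^*\ot X_{kl}$, we get
$dX_{ij}=0$. If the calculus is connected, then $X=\e(X)=F$. So $F$
commutes with $U^\a$, and it is scalar by Schur's lemma.
\end{proof}

\begin{thm}\label{one}
Let $(\Om,d)$ be either the three-dimensional calculus over $SU_q(2)$,
$0<|q|<1$, with the inner product of \cite[Section~8]{KMT}, or a
connected standard bicovariant calculus over $G_q$, $0<q<1$, with any
inner product. Let $\b,\d\ge0$. Then $R^\b[D,L_a]R^\d$ is bounded on
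$\Om_k$ for all $a$ and $k$ if, and only if, $\b+\d\ge1$.
\end{thm}

\begin{proof}
These quantum groups are not of Kac type, and the three-dimensional
calculus is connected \cite[Theorem~2.3]{W1}. So Theorem~\ref{kac} gives
necessity. For sufficiency we may assume $\b+\d=1$, since $R\le1$. The
three-dimensional case is then \cite[Theorem~8.5]{KMT}.

In the other case, let $a$ be an entry of a unitary representation $U$.
Then $L_a$ maps $\sa_\l$ into the sum of the $\sa_\g$ for which $U^\g$
occurs in $U\ot U^\l\cong U^\l\ot U$. Applying~(\ref{leibniz}) to
$U^\l\ot U$ gives $1+\ell(\g)\le C(1+\ell(\l))$. Frobenius reciprocity
gives the reverse inequality.

Let $\Pi_i$ be the projection onto the sum of the $\sa_\l\ot\La$ with
$2^i\le1+\ell(\l)<2^{i+1}$. It commutes with $D$ and $R$. We have just
shown that $\Pi_iL_a\Pi_j=0$ when $|i-j|$ exceeds a fixed number. By
Theorem~\ref{bounds}, $\n{D\Pi_i}\le C2^i$ and $\n{R\Pi_i}\le C2^{-i}$ in
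each degree. Hence on $\Om_k$ the remaining blocks satisfy
\[
\n{\Pi_iR^\b[D,L_a]R^\d\Pi_j}\le C\,2^{-i\b-j\d}(2^i+2^j)\le C'.
\]
Only finitely many diagonals of blocks are non-zero, so the operator is
bounded.
\end{proof}

\section{Two calculi over $SU_q(2)$}

We show that neither hypothesis of Theorem~\ref{large} can be omitted.

The three-dimensional calculus is connected and has the universal
exterior algebra. By the formulas of \cite[Section~8]{KMT}, the Laplacian
has, for every spin $m$, the eigenvalue
\[
\nu_{-m}=\frac{1-q^{4m}}{1-q^2}+\frac{q^4(1-q^{4m})^2}{(1-q^2)^2}.
\]
These numbers are bounded, so the resolvent is not compact. Nevertheless
(\ref{hodge}) holds for this calculus, by \cite[Theorem~8.3]{KMT}. We do
not determine here which calculi with $T_0=0$ satisfy~(\ref{hodge}).

The second example has a connected bicovariant quotient but is not
standard. As in \cite{KMT}, a calculus of dimension $N$ is
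{\em non-degenerate} if no non-zero $\om\in\Om_k$ satisfies
$\Om_{N-k}\,\om=0$.

\begin{thm}\label{counter}
For $0<q<1$ there is a connected non-degenerate calculus of dimension $4$
over $SU_q(2)$, with $\dim\La_4=1$ and $d\La_3=0$, such that for every
inner product the harmonic $2$-forms have infinite dimension and
{\rm(\ref{hodge})} fails for $k=2$.
\end{thm}

\begin{proof}
Let $\Om'$ be the $4D_+$ calculus with Woronowicz's exterior algebra. It
is connected. The spaces $\La'_k$ have dimensions $1,4,6,4,1$, the
product $\La'_k\times\La'_{4-k}\to\La'_4$ is non-degenerate, and the top
form $\theta'$ is central and bi-invariant \cite[Section~4.2]{M}.

We check that $d\La'_3=0$. The representation $\La'_1$, and hence its
dual $\La'_3$, has a one-dimensional invariant part. Take an invariant
$\tau\in\La'_1$ and an invariant functional $y\in T'$ with $y(\tau)=1$.
Then $j_y$ is scalar-valued, so the derivation $J$ in the proof of
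Theorem~\ref{cartan} preserves $\La'$ and commutes with the right
co-action. From $0=J(\tau\theta')=\theta'-\tau J\theta'$ we see that
$J\theta'$ spans the invariant part of $\La'_3$. Also
$dJ\theta'=-Jd\theta'=0$. The other component of $\La'_3$ is annihilated
by $d$ because $d$ is covariant.

Next let $g$ be the $*$-character acting on vectors of weight
$r\in\mathbf Z$ by $e^{ir\phi}$, where $\phi/\pi$ is irrational. Put
$(g_1,g_2,g_3,g_4)=(g,g^{-1},g^2,g^{-2})$. Let $\La''$ be the Grassmann
algebra on $\zeta_1,\dots,\zeta_4$, and put $\zeta=\sum_j\zeta_j$. The
rules
\[
\zeta_ja=(g_j*a)\zeta_j,\quad \zeta_1^*=-\zeta_2,\quad
\zeta_3^*=-\zeta_4,\quad d\om=\zeta\om-(-1)^{\deg\om}\om\zeta
\]
define a calculus $\Om''=\sa\ot\La''$. Its tangent space $T''$ has the
basis $g_j-\e$, its top form $\theta''$ is central, and $d\La''=0$. If
$a$ has weight $r$ for the action $\chi*a$, then
$d(a\eta)=a\sum_j(g_j(r)-1)\zeta_j\eta$, where $g_j(r)$ is the eigenvalue
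of $g_j$. For the usual inner product on $\La''$, the Laplacian therefore
acts on $a\La''$ as the scalar
\begin{equation}\label{small}
2|e^{ir\phi}-1|^2+2|e^{2ir\phi}-1|^2 .
\end{equation}

We have $T'\cap T''=0$. Indeed, an element of the intersection preserves
weights. It is thus a combination of $K-\e$ and $y$, where $K$ acts by
$q^r$ and $y$ is a multiple of the Casimir element minus its value on the
trivial representation. Elements of $T''$ annihilate all vectors of
weight zero, which $y$ does not. They are bounded on $\oplus_\l H_\l$,
which $K-\e$ is not.

Normalise $\theta'$ and $\theta''$ to be self-adjoint. Form the fibre
product of $\Om'$ and $\Om''$ over their common part $\sa$ of degree
zero. Since both top forms are central, $\sa(\theta',-\theta'')$ is a
left-covariant differential $*$-ideal. Let $\Om$ be the quotient. Then
$\La_k=\La'_k\oplus\La''_k$ for $k=1,2,3$, and $\dim\La_4=1$. Because
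$T'\cap T''=0$, the map $w$ is onto $\La_1$, so $\Om$ is a calculus. It
is connected and $d\La_3=0$. For $k=1,2,3$ its product
$\La_k\times\La_{4-k}\to\La_4$ is the direct sum of two non-degenerate
pairings. As a basis of $\La$ is a right $\sa$-module basis of $\Om$, the
calculus is non-degenerate.

For the direct sum inner product, $\nabla$ preserves $\Om''_2$ and has
the eigenvalues~(\ref{small}) there. The value $0$ occurs with infinite
multiplicity, and the non-zero values accumulate at $0$. Finally, the
dimension of the space of harmonic $2$-forms is that of the second
cohomology, and closedness of the ranges of $\overline d$ is unchanged by
passing to equivalent norms. So the conclusions hold for every inner
product.
\end{proof}

\section{Appendix: representations of subexponential growth}

Finite-dimensional $*$-representations of $\sa$ are known to factor
through its Kac quotient \cite{So}; this is Step~2 below. We need the
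same conclusion for representations that are neither unitary nor
semisimple. Step~1 uses transfer operators in the manner of the theory of
finitely correlated states \cite{FNW}.

We quote the Perron--Frobenius theorem of \cite{EH}. Suppose that the
matrices $K_i$ have no common non-trivial invariant subspace. Then the
spectral radius of $x\mapsto\sum_iK_i^*xK_i$ is an eigenvalue with a
positive invertible eigenvector. It is also an eigenvalue of the dual map,
with a faithful state as eigenvector.

\begin{thm}\label{subexp}
Let $U$ be a finite-dimensional unitary representation equivalent to its
conjugate, and let $\mathcal B$ be the $*$-algebra generated by its
entries. Let $\Theta$ be a unital homomorphism from $\mathcal B$ to the
operators on a finite-dimensional space $E$, such that
$\limsup_n\n{\Theta(U^{\ot n})}^{1/n}\le1$. Then
$\Theta(U_{ij})=\Theta(U_{ij}^*)=0$ whenever $F_i\ne F_j$.
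\end{thm}

\begin{proof}
Let $V$ be the conjugate~(\ref{conj}). It is unitarily equivalent to $U$.
In particular, the $U_{ij}$ and the $U_{ij}^*$ have the same span.

{\em Step 1. Every composition factor $\pi$ of $\Theta$ is similar to a
$*$-representation.} The growth hypothesis passes to $\pi$ and is
unaffected by similarity. Put $p_j=F_j^{-1}/\operatorname{Tr}F_U^{-1}$,
$X_{ij}=\pi(U_{ij})$ and $Y_{ij}=\pi(U_{ij}^*)^*$. Define
\[
\Phi(x)=\sum_{i,j}p_jX_{ij}^*xX_{ij},\qquad
\Psi(x)=\sum_{i,j}p_jY_{ij}^*xY_{ij}
=\sum_{i,j}p_i\,\pi(V_{ij})x\pi(V_{ij})^* .
\]
Then $\Phi^n(1)$ is a convex combination of diagonal blocks of
$\pi(U^{\ot n})^*\pi(U^{\ot n})$. Likewise $\Psi^n(1)$ is a convex
combination of diagonal blocks of $\pi(V^{\ot n})\pi(V^{\ot n})^*$. So
both maps have spectral radius at most~$1$.

Since $\pi$ is irreducible, the Perron--Frobenius theorem applies to
both. Conjugating $\pi$ by the square root of the positive eigenvector of
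$\Phi$, we may assume that $\Phi(1)\le1$. For this new $\pi$, choose a
faithful state $\psi$ with $\psi(\Psi(1))\le1$. As $U^*U=1$, we have
$\sum p_jY_{ij}^*X_{ij}=1$. Therefore
\[
\sum_{i,j}p_j\,\psi\bigl((X_{ij}-Y_{ij})^*(X_{ij}-Y_{ij})\bigr)
=\psi(\Phi(1))+\psi(\Psi(1))-2\le0 .
\]
Thus $X_{ij}=Y_{ij}$, and $\pi$ is a $*$-representation.

{\em Step 2. The theorem holds for a $*$-representation $\pi$.} Let
$c_{ij}$ be the normalised trace of $\pi(U_{ij}^*U_{ij})$, and put
$x_{ij}=F_i/F_j$. Unitarity of $U$ makes $(c_{ij})$ doubly stochastic, so
$\sum c_{ij}\log x_{ij}=0$. Unitarity of $V$ gives
$\sum c_{ij}x_{ij}=\sum c_{ij}$. Hence
$\sum c_{ij}(x_{ij}-1-\log x_{ij})=0$. Every term is non-negative, so
$c_{ij}=0$ unless $x_{ij}=1$.

{\em Step 3. Induction on the length of $E$.} The first two steps cover
length one. Otherwise choose a simple submodule $E_1$ and a maximal
submodule $E_2\supseteq E_1$. By Step~1, $E_1$ and $E/E_2$ have inner
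products for which they carry $*$-representations $\pi_1$ and $\pi_2$.

Call $U_{ij}$ and $U_{ij}^*$ {\em off-diagonal} if $F_i\ne F_j$. Apply
the induction hypothesis to $E_2$ and $E/E_1$. It shows that an
off-diagonal element $b$ acts through a linear map
$\eta(b)\colon E/E_2\to E_1$. In particular, a product of two such
elements acts as zero.

Divide $U$ into blocks $U_{st}$ indexed by the eigenvalues of $F_U$. For
$s\ne t$, the $(s,t)$ block of $UU^*=1$ gives
\[
\pi_1(U_{ss})\,\eta((U^*)_{st})+\eta(U_{st})\,\pi_2((U^*)_{tt})=0 .
\]
The matrices $\pi_1(U_{ss})$ and $\pi_2((U^*)_{tt})$ are unitary, by
Step~2. Taking Hilbert--Schmidt norms, we find that
\[
\sum\n{\eta(U_{ij})}_2^2=\sum\n{\eta(U_{ji}^*)}_2^2 ,
\]
where both sums are over $F_i=s$, $F_j=t$. The same argument applied to
the $(t,s)$ block of $VV^*=1$ gives, by~(\ref{conj}),
\[
\frac st\sum\n{\eta(U_{ij})}_2^2=\frac ts\sum\n{\eta(U_{ji}^*)}_2^2 .
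\]
Since $s\ne t$, both sums vanish.
\end{proof}

\end{document}
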